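# Spin oscillations in artificial molecules: the exact phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** The singlet–triplet phase diagram of two vertically coupled single-electron quantum dots is derived rigorously for every interaction strength. Below the classical critical distance, $d<1$, the ground state passes through each angular momentum $m=0,1,2,\dots$ exactly once as the magnetic field grows, and every transition field increases with $d$. The flux at the transition $m\to m+1$ lies between $m+\frac12$ and its lowest-Landau-level value, and both bounds are optimal. The phase boundaries diverge as $(1-d)^{-1}$ with an explicit coefficient. For a stack of any number of dots, the transitions are quenched exactly when the classical vertical chain is stable, whatever the strength of the quantum fluctuations.

---

Two electrons in a quantum dot alternate between singlet and triplet ground states as a perpendicular magnetic field is raised [1]. In an artificial molecule, made of two dots on top of each other, the distance $d$ between the dots controls these oscillations. In Ref. [2] the molecule with one electron per dot was solved numerically. The transitions were seen to move to higher fields with increasing $d$, and none was found beyond the classical structural transition at $d=1$. For the single dot, $d=0$, the transition fields have been estimated by approximate analytic methods [3], quasi-classically [4], and at weak interaction [5]. The exact diagonalizations of Ref. [4] suggest a power law in the interaction strength. They also show that a four-electron dot can skip angular momenta.

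Some rigorous results are relevant. A potential that increases with distance from the field axis has a ground state with $m=0$ [6,7], which covers two electrons at $d\ge1$. Level ordering in a field was studied for superharmonic potentials in Ref. [8], and critical fields of a double well were bounded in Ref. [9]. Concavity properties of the wave function and of the levels for potentials convex in $r^2$ belong to the theory of Ref. [10]. Unique, ordered crossings were established for the magnetic Neumann problem in a disk [11], where the eigenfunctions are explicit.

Here we determine the whole sequence of ground states of the molecule and locate every transition by optimal bounds. To our knowledge the uniqueness of the crossings and the bounds are new even for the single dot. We then find the exact quenching threshold for any number of layers, where the one-particle theorems do not apply.

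***The model.*** Each layer holds one electron of effective mass $m^*$ in a parabolic well of frequency $\omega_0$. Tunneling and the Zeeman energy are neglected. As in Ref. [2], with $\alpha=m^*\omega_0^2/2$, the units of length, energy and frequency are $r'=(e^2/\epsilon\alpha)^{1/3}$, $E'=\alpha r'^2$ and $\omega_0/\sqrt2$. The quantum parameter is $\lambda=\hbar\omega_0/(\sqrt2E')$. The center of mass separates, and the relative motion is governed by

$$H=\Big(-i\lambda\nabla-\frac{\omega_c}{4}\,\vec e_z\times\vec r\Big)^2+U(r^2),\qquad U(s)=\frac s2+V(s),\qquad V(s)=\frac1{\sqrt{s+d^2}}.\tag{1}$$

Throughout, $s=r^2$, a prime on a function means $d/ds$, and

$$b=\frac{\omega_c}{4\lambda},\qquad \Omega^2=b^2+\frac1{2\lambda^2},\qquad W(s)=b^2s+\frac{U(s)}{\lambda^2}.$$

The lowest level with angular momentum $m$ is $E_m=\lambda^2(\varepsilon_{|m|}-2bm)$. Here $\varepsilon_m$ is the lowest eigenvalue of

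$$h_m=-\frac1r\frac{d}{dr}r\frac d{dr}+\frac{m^2}{r^2}+W(r^2),$$

defined through its quadratic form. Since $E_{-m}>E_m$ for $m,b>0$, we take $m\ge0$. Then

$$E_{m+1}-E_m=2\lambda^2(a_m-b),\qquad a_m=\tfrac12(\varepsilon_{m+1}-\varepsilon_m).\tag{2}$$

Following Ref. [2], even $m$ is called singlet and odd $m$ triplet. At $d=0$ this is the Pauli principle. For $d>0$ it refers to states symmetric in the layer index.

***The classical solution.*** The derivative $U'=\frac12[1-(s+d^2)^{-3/2}]$ is strictly increasing and strictly concave. For $d\ge1$ it is positive at all $s>0$. For $d<1$ it vanishes at $s_0=1-d^2$, so the classical electrons sit at lateral separation $\sqrt{s_0}$. The total flux through their two circular orbits, in units of $hc/e$, is

$$\Phi=bs_0=\frac{\omega_c(1-d^2)}{4\lambda}.$$

Two approximations will turn out to be bounds. A rigid rotor of this size has energies $\lambda^2(m-\Phi)^2/s_0$ and changes its ground state at $\Phi=m+\frac12$. Projection of $H$ on the lowest Landau level gives instead, after an integration by parts, $E_{m+1}-E_m=I(b)/b$, where

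$$I(c)=\int_0^\infty U'G_c\,ds,\qquad G_c(s)=\frac{c^{m+2}s^{m+1}e^{-cs}}{(m+1)!}.\tag{3}$$

The substitution $s=t/c$ shows that $I$ is strictly decreasing. For $d<1$ it has a single zero $c=\beta_m/s_0$, where $\beta_m=\beta_m(d)$ solves

$$\int_0^\infty\frac{t^{m+1}e^{-t}\,dt}{[d^2+(1-d^2)t/\beta_m]^{3/2}}=(m+1)!\,.\tag{4}$$

In particular $\beta_m(0)=[\Gamma(m+2)/\Gamma(m+\frac12)]^{2/3}$.

**Theorem 1.** *Let $\lambda>0$. For $d\ge1$ the ground state has $m=0$ at every field. For $0\le d<1$ the following hold.*

*(a) The levels $E_m$ and $E_{m+1}$ cross at exactly one field $\omega_{c,m}$, and they cross transversally. The corresponding fluxes satisfy $\Phi_0<\Phi_1<\cdots$. The level $m$ is a ground state precisely for $\Phi_{m-1}\le\Phi\le\Phi_m$, where $\Phi_{-1}=0$. Each $\omega_{c,m}$ increases strictly with $d$.*

*(b) For all $m$, $d$ and $\lambda$,*

$$m+\tfrac12<\Phi_m<\beta_m(d)<m+2,\qquad \Phi_m^2>\beta_m(d)^2-\frac{(1-d^2)^2}{2\lambda^2}.\tag{5}$$

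*(c) At fixed $m$ and $d$, $\Phi_m\to m+\frac12$ as $\lambda\to0$, and $\Phi_m\to\beta_m(d)$ as $\lambda\to\infty$. With the other parameters fixed,*

$$\omega_{c,m}\sim\frac{2\lambda(m+2)}{1-d}\quad(d\to1),\qquad \Phi_m=m+\frac34+\frac54d^2+O(1/m)\quad(m\to\infty).\tag{6}$$

***The quantum solution.*** We first derive five properties valid for all $b\ge0$ and $d\ge0$. Write the positive ground state of $h_m$ as $R_m=r^mu_m(s)$ and put $w_m=-2u_m'/u_m$. The radial equation takes the equivalent forms

$$4(s^{m+1}u_m')'=s^m(W-\varepsilon_m)u_m,\qquad sw_m^2-2(m+1)w_m-2sw_m'=W-\varepsilon_m.\tag{7}$$

Near the origin $u_m$ is a power series in $r$ with $u_m(0)>0$. Hence $w_m=O(s^{-1/2})$ and $w_m'=O(s^{-3/2})$ there, even for $d=0$. The standard Liouville–Green asymptotics show that at infinity $w_m\to\Omega$ and $u_m$ decays exponentially in $s$. These estimates make the boundary terms below vanish.

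Two elementary facts are used repeatedly.

- (A) A function that vanishes at $0$ and $\infty$, and whose derivative is first positive and then negative, is positive.
- (B) If the ratio $p/\tilde p$ of two probability densities is strictly increasing, a strictly increasing function has a larger mean under $p$ than under $\tilde p$.

*(i) The function $w_m$ is strictly increasing, and therefore $w_m<\Omega$.*

This property and (iii) are of the type found in Ref. [10]. We prove them in the form needed here. Drop the index $m$ and let $Y=s^{m+2}u^2w'$, which vanishes at $0$ and $\infty$. Differentiating the second equation in (7) gives

$$2Y'=s^{m+1}u^2(w^2-W').\tag{8}$$

Suppose $Y<0$ somewhere. A maximal interval on which $Y<0$ contains points $s_1<s_2$ with $Y'(s_1)<0<Y'(s_2)$. Then $W'(s_1)>w(s_1)^2\ge0$, so the convex function $W$ increases beyond $s_1$.

If $w(s_2)\le0$, then $w'(s_2)<0$ and (7) give $W(s_2)>\varepsilon$. Thus $W>\varepsilon$ on $[s_2,\infty)$ and $u'(s_2)\ge0$. The first equation in (7) then makes $u$ grow, which is impossible.

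Hence $w(s_1)>w(s_2)>0$, and

$$W'(s_1)>w(s_1)^2>w(s_2)^2>W'(s_2).$$

This contradicts the convexity of $W$, so $w'\ge0$. Finally, $w$ cannot be constant on an interval, since (8) would make $W'$ constant there.

*(ii) Exact relations between neighboring levels.*

Let $\rho=\rho_m\propto s^{m+1}u_mu_{m+1}$ be normalized to a probability density on $(0,\infty)$, with mean $\langle\cdot\rangle$. Write

$$a=a_m,\qquad \delta=\delta_m=w_{m+1}-w_m,\qquad \bar w=\tfrac12(w_m+w_{m+1}).$$

Then $\rho'/\rho=(m+1)/s-\bar w$. Subtracting the second equations (7) for $m$ and $m+1$ gives $s\delta'-s\bar w\delta+(m+2)\delta=a-w_m$. Consequently

$$\begin{aligned}
(s\rho\delta)'&=\rho\,(a-w_m),\\
(\rho\delta)'&=s^{-1}\rho\,(a-w_{m+1}),\\
[s^{-1/2}\rho\,(1-s\delta)]'&=s^{-1/2}\rho\,[(m+\tfrac12)/s-a].
\end{aligned}\tag{9}$$

Integration over $(0,\infty)$ yields three expressions for the level spacing:

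$$a=\langle w_m\rangle=\frac{\langle w_{m+1}/s\rangle}{\langle1/s\rangle}=(m+\tfrac12)\frac{\langle s^{-3/2}\rangle}{\langle s^{-1/2}\rangle}>0.\tag{10}$$

By (i), fact (A) applies to the first and third lines of (9). It gives

$$0<\delta<1/s.\tag{11}$$

Now multiply (8) by $u_{m+1}/u_m$, whose logarithmic derivative is $-\delta/2$. Two integrations by parts, the second using (9), give

$$\langle w_m^2-W'\rangle=\int s\rho\delta\,w_m'\,ds=\langle w_m^2\rangle-a^2.$$

Therefore

$$\lambda^2(a_m^2-b^2)=\langle U'\rangle.\tag{12}$$

This is the Grosse–Stubbe identity [7,8].

*(iii) The spacing $a_m$ increases strictly with $m$ and with $d$.*

By (10), $a_m$ is the mean of $w_{m+1}$ with weight $\rho_m/s$, and $a_{m+1}$ is its mean with weight $\rho_{m+1}$. The ratio of the second weight to the first is proportional to $s^2u_{m+2}/u_m$. Its logarithmic derivative is $2/s-(\delta_m+\delta_{m+1})/2$, which is positive by (11). Thus (i) and (B) give $a_{m+1}>a_m$.

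Let $p_m\propto s^mu_m^2$ be the probability density of $s$ in the state $m$, and let $q=p_{m+1}/p_m$. Since $q'/q=1/s-\delta$, Eq. (11) gives

$$0<q'<q/s.\tag{13}$$

For $d>0$ the Hellmann–Feynman theorem and (B) now give

$$\frac{\partial a_m}{\partial(d^2)}=\frac1{2\lambda^2}\int V'\,(p_{m+1}-p_m)\,ds>0.$$

The monotonicity extends to $d=0$, because the eigenvalues are continuous there by monotone convergence of the quadratic forms.

*(iv) The quantity $a_m^2-b^2$ has a strictly negative derivative in $b$ for $b>0$.*

This is the property that excludes re-entrant transitions. Take $f(r)R_m$ as a trial function for $h_{m+1}$, with $f$ Lipschitz and $f(0)=0$. This gives

$$2a\int f^2p_m\,ds\le\int\Big[\Big(\frac{df}{dr}\Big)^2+\frac{(2m+1)f^2}{s}\Big]p_m\,ds.\tag{14}$$

Let $\bar s_m=\int sp_m\,ds$. The choice $f=r$ yields the Bertlmann–Martin inequality $a\bar s_m\le m+1$ [12]. Define

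$$Q(s)=\int_0^s(\bar s_m-t)\,p_m(t)\,dt>0,\qquad Z=sp_m-aQ.$$

The function $Z$ vanishes at $0$ and $\infty$, and

$$Z'=sp_m\Big[\frac{m+1-a\bar s_m}{s}+a-w_m\Big].$$

The bracket is strictly decreasing, by (i) and $a\bar s_m\le m+1$. So (A) gives $Z>0$, that is, $Q<sp_m/a$. Together with (13), this implies

$$\bar s_{m+1}-\bar s_m=\int(s-\bar s_m)\,p_m\,q\,ds=\int Qq'\,ds<\frac1a\int p_m\,q\,ds=\frac1a.\tag{15}$$

By the Hellmann–Feynman theorem, $\partial a/\partial b=b(\bar s_{m+1}-\bar s_m)<b/a$. This proves (iv).

*(v) The spacing is enclosed by lowest-Landau-level expressions:*

$$I(\Omega)<\lambda^2(a_m^2-b^2)<I(a_m).\tag{16}$$

The ratio $\rho/G_\Omega$ has logarithmic derivative $\Omega-\bar w>0$. The left inequality therefore follows from (B) and (12).

For the right inequality put $\sigma=\rho-G_a$, so that $\int\sigma\,ds=0$. The logarithmic derivative $a-\bar w$ of $\rho/G_a$ is strictly decreasing. Hence $\sigma$ is positive on one interval $J$ and nonpositive elsewhere. We use a sign-change argument of the Karlin–Novikoff type [13]:

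(C) Let $x=s^{-k}$ with $k>0$, and let $F$ be concave and strictly increasing. If $\int x\sigma\,ds>0$, then $\int F(x)\sigma\,ds>0$, provided the integrals converge.

To see this, suppose first that both ends of $J$ lie in $(0,\infty)$. Let $\ell(x)$ be the chord of $F$ through the two corresponding points. Then $(F-\ell)\sigma\ge0$, and $\ell$ has positive slope, which proves the claim. If $J$ starts at $0$, every strictly decreasing function of $s$ has a positive integral against $\sigma$. If $J$ extends to infinity, then $\int x\sigma\,ds<0$, so this case does not occur.

The comparison now takes four steps.

1. From $\int\rho'\,ds=0$, (10) and (11) we get $(m+1)\langle1/s\rangle=\langle\bar w\rangle>a$. The mean of $1/s$ under $G_a$ is $a/(m+1)$. Hence $\int s^{-1}\sigma\,ds>0$.
2. Applying (C) with $x=1/s$ and $F=\sqrt x$ gives $\int s^{-1/2}\sigma\,ds>0$.
3. Under $G_a$, the means of $s^{-3/2}$ and $s^{-1/2}$ have the ratio $a/(m+\frac12)$. By (10) they have the same ratio under $\rho$. Hence $\int s^{-3/2}\sigma\,ds>0$.
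4. With $x=s^{-3/2}$ we have $(s+d^2)^{-3/2}=x(1+d^2x^{2/3})^{-3/2}$. Its $x$-derivative is $(1+d^2x^{2/3})^{-5/2}$, which is positive and nonincreasing. So (C) gives $\int(s+d^2)^{-3/2}\sigma\,ds>0$.

The last inequality says that $\langle U'\rangle<I(a)$, and (12) completes the proof of (16).

***Spin-singlet ↔ spin-triplet transitions.*** We can now prove Theorem 1. For $d\ge1$ we have $U'>0$, so (12) and (2) give $E_{m+1}>E_m$ at every field.

Let $d<1$ and $c_m=\beta_m/s_0$. At $b=0$ we have $a_m>b$. For $b\ge c_m$ we have $a_m<b$. Indeed, $a_m\ge b$ would give $I(a_m)\le0$, and then (16) would give $a_m<b$.

By (iv), $a_m-b$ therefore has exactly one zero $b_m$. This zero is simple and lies below $c_m$. By (iii), $b_m$ increases strictly with $m$ and with $d$. For $b_{m-1}<b<b_m$, Eq. (2) shows that $E_k$ decreases up to $k=m$ and increases afterwards. At $b=b_m$ only the levels $m$ and $m+1$ are lowest. This proves (a), since the lower bound below gives $b_m\to\infty$.

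We turn to (b). We have just shown $\Phi_m<\beta_m$. Jensen's inequality gives $0=I(c_m)<U'((m+2)/c_m)$, so $\beta_m<m+2$. At $b=b_m$, Eq. (16) gives $I(\Omega)<0$. Hence $\Omega>c_m$, which is the second inequality in (5).

For the rotor bound put $y=s+d^2$ and

$$F_1=y^{-3/2}-1,\qquad F_2=s^{-3/2}(s_0-s).$$

Both functions change sign from positive to negative at $s_0$. Their ratio

$$\frac{F_2}{F_1}=\Big(\frac ys\Big)^{3/2}\frac{y-1}{y^{3/2}-1}$$

is strictly decreasing in $s$, because $y^{3/2}$ is strictly convex. If $C$ is its limiting value at $s_0$, then $F_2-CF_1>0$ for $s\ne s_0$. At the crossing $\langle F_1\rangle=0$ by (12), so $\langle F_2\rangle>0$. This reads $s_0\langle s^{-3/2}\rangle>\langle s^{-1/2}\rangle$. With $a=b_m$, Eq. (10) now gives $\Phi_m>m+\frac12$.

It remains to prove (c). From (5),

$$0<\beta_m-\Phi_m<\frac{(1-d^2)^2}{2\lambda^2(2m+1)}.\tag{17}$$

This settles $\lambda\to\infty$ and reduces (6) to the behavior of $\beta_m$.

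Put $n=m+2$ and $X=t/\beta_m-1$, where $t$ has density $t^{n-1}e^{-t}/(n-1)!$. Denote means over $t$ by $\mathbb E$. Equation (4) becomes $\mathbb E(1+s_0X)^{-3/2}=1$, and we know that $n-\frac32<\beta_m<n$.

As $s_0\to0$, Taylor's formula gives $\mathbb EX=n/\beta_m-1=O(s_0)$. Thus $\beta_m\to m+2$, which yields the first formula in (6).

As $n\to\infty$, we have $\mathbb EX^2=1/n+O(n^{-2})$, while $\mathbb EX^3$ and $\mathbb EX^4$ are $O(n^{-2})$. The region $X<-\frac12$ contributes an exponentially small amount. Expansion to third order therefore gives

$$-\frac32\,s_0\Big(\frac n{\beta_m}-1\Big)+\frac{15s_0^2}{8n}=O(n^{-2}).$$

Hence $\beta_m=n-\frac54s_0+O(1/n)$, which yields the second formula in (6).

Finally let $\lambda\to0$ with $b=b_m$, which stays bounded by (5). Fixed trial functions supported near $s_0$ show that $\limsup\lambda^2\varepsilon_m\le U(s_0)$. Since $\int Up_m\,ds\le\lambda^2\varepsilon_m$, the density $p_m$ concentrates at the unique minimum $s_0$ of $U$. Take $f=\min(r,\sqrt{s_0}/2)$ in (14). The functions multiplying $p_m$ are bounded, and continuous at $s_0$. Thus $\limsup 2b_m\le(2m+1)/s_0$. With (5) this gives $\Phi_m\to m+\frac12$. ∎

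***More than two layers.*** Consider $N$ layers at distinct heights with separations $d_{ij}$, each holding one electron. The electrons are distinguished by their layers. With $x=(\vec r_1,\dots,\vec r_N)$ and $B=\omega_c/2\lambda$,

$$H_N=\frac{\lambda^2}2\sum_j\vec\pi_j^{\,2}+\mathcal U(x),\qquad \vec\pi_j=-i\nabla_j-B\,\vec e_z\times\vec r_j,$$

$$\mathcal U(x)=|x|^2+\sum_{i<j}\frac{1}{\sqrt{|\vec r_i-\vec r_j|^2+d_{ij}^2}}.$$

The Hessian of $\mathcal U$ at the vertical chain $x=0$ is the quadratic form

$$K(\xi)=2\sum_j|\vec\xi_j|^2-\sum_{i<j}\frac{|\vec\xi_i-\vec\xi_j|^2}{d_{ij}^3}.$$

Let $\kappa$ be its lowest eigenvalue, and let $E(L)$ be the lowest energy with total angular momentum $L$.

**Theorem 2.** *Let $\lambda>0$. If $\kappa\ge0$, then for every $\omega_c>0$ the ground state is nondegenerate with $L=0$, and*

$$E(L)-E(0)\ge\lambda\Big(|L|\sqrt{\kappa+\omega_c^2/4}-L\,\omega_c/2\Big).\tag{18}$$

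*If $\kappa<0$, there is $C>0$ such that every ground-state angular momentum satisfies $L\ge C\omega_c$ at large $\omega_c$. In particular, infinitely many transitions occur.*

For $L>0$, the right side of (18) is $L$ quanta of the classical soft mode.

The proof uses two published results.

- The ground state of $-\Delta+\nu^2|x|^2$ plus a convex potential equals $e^{-\nu|x|^2/2}$ times a log-concave function (Ref. [14], Theorem 6.1).
- The optimal transport map for quadratic cost, from a Gaussian probability measure to a probability measure with log-concave density relative to it, is 1-Lipschitz [15].

Comparing spectra through such a map is an idea of Milman [16]. We apply it in each angular momentum sector.

The Hessian of a pair term $V(r^2)$ is $2V'\mathbb 1+4V''\,\vec r\,\vec r^{\,T}$. It is at least $2V'(0)=-d^{-3}$, strictly so for $r\ne0$. Hence $\mathcal U-\kappa|x|^2/2$ is convex. Write

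$$H_N=\frac{\lambda^2}2(A-2B\hat L),\qquad A=-\Delta+B^2|x|^2+\frac{2\,\mathcal U}{\lambda^2}.$$

Let $\kappa\ge0$ and $\nu^2=B^2+\kappa/\lambda^2$. The ground state $\psi>0$ of $A$, with eigenvalue $A_0$, is nondegenerate and has $L=0$. By the two quoted results, the optimal map $T$ from the Gaussian $d\gamma\propto e^{-\nu|x|^2}dx$ to $\psi^2dx$ is 1-Lipschitz.

Both measures are invariant under simultaneous rotation of all electrons. Since the optimal map is unique, $T$ commutes with these rotations. So if $f\in C_c^\infty$ has angular momentum $L$, then so does $f\circ T$, and

$$\big(f\psi,(A-A_0)f\psi\big)=\int|\nabla f|^2\psi^2dx\ge\int|\nabla(f\circ T)|^2d\gamma\ge2\nu|L|\int|f\circ T|^2d\gamma=2\nu|L|\,\|f\psi\|^2.$$

The second inequality holds because an oscillator state of angular momentum $L$ contains at least $|L|$ quanta. Such functions $f\psi$ form a core for the quadratic form in this sector, so (18) follows. For $\kappa>0$ it also gives nondegeneracy.

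For $\kappa=0$, suppose that $E(L)=E(0)$ for some $L\ne0$, with normalized eigenfunction $\psi_L$. On the open dense set where all $\vec r_j$ differ, the Hessian of $\mathcal U$ is positive definite. Indeed, it strictly exceeds $K(\xi)\ge0$ unless all $\vec\xi_j$ are equal, and in that case $K(\xi)=2|\xi|^2$.

Let $\chi$ be real, smooth, rotation invariant and compactly supported in this set. Then $\mathcal U+\tau\chi$ is convex for small $\tau$ of either sign. The argument above gives $E_\tau(L)\ge E_\tau(0)$ for the perturbed levels. The variational principle and first-order perturbation theory then give

$$\tau\int\chi\,|\psi_L|^2dx\ge\tau\int\chi\,\psi^2dx+O(\tau^2).$$

So the two integrals agree for every such $\chi$. Both densities are continuous and rotation invariant, hence $|\psi_L|=\psi$ everywhere. This is impossible, because $\psi_L(0)=0<\psi(0)$.

Now let $\kappa<0$, so that $\min\mathcal U<\mathcal U(0)$. The kinetic energy is at least $N\lambda^2B$. This value is attained by a product of lowest-Landau-level Gaussians centered at a minimizer of $\mathcal U$, and their potential energy tends to $\min\mathcal U$ as $B\to\infty$. In any normalized ground state $\Psi$ we therefore have

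$$(\Psi,\mathcal U\Psi)\to\min\mathcal U,\qquad \sum_j\|\vec\pi_j\Psi\|^2=O(B).$$

The first relation keeps $(\Psi,|x|^2\Psi)$ bounded and bounded away from zero. Since $\hat L=B|x|^2+\sum_j[\vec r_j\times\vec\pi_j]_z$, the Cauchy–Schwarz inequality gives

$$L=B\,(\Psi,|x|^2\Psi)+O(\sqrt B).$$

This proves the linear growth. ∎

***Discussion.*** For the single dot, let $g$ be the ratio of the oscillator length $\sqrt{\hbar/m^*\omega_0}$ to the effective Bohr radius. Then $\lambda=2^{-1/6}g^{-2/3}$. In physical units, Eq. (5) gives for every $g>0$

$$m+\frac12<\frac{g^{2/3}}{2^{4/3}}\,\frac{\omega_{c,m}}{\omega_0}<\Big[\frac{\Gamma(m+2)}{\Gamma(m+\frac12)}\Big]^{2/3}.\tag{19}$$

The left side is the quasi-classical formula of Ref. [4], which is thus a strict lower bound. For $m=0$ the right side is $\pi^{-1/3}\approx0.683$, the weak-interaction result of Ref. [5], which is thus a strict upper bound. The $g^{-2/3}$ law therefore holds at all couplings, up to a factor confined to this window. At large $m$ and fixed $g$, Eq. (6) shows that the offset is $\frac34$ rather than the quasi-classical $\frac12$.

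For every $d<1$, Eq. (5) also places the exact $\omega_{c,m}^2$ less than $4\omega_0^2$ below its lowest-Landau-level value, again in physical units.

For equally spaced layers the condition $\kappa\ge0$ reads $d\ge d_N$, with $d_2=1$ and $d_3=(3/2)^{1/3}$. For a long stack $d_N\to[7\zeta(3)/4]^{1/3}$, the classical zigzag threshold [17]. Quantum fluctuations smear and shift the structural transition at zero field [2], but they leave the threshold for angular momentum transitions exactly at its classical value. We have not determined the order of the individual transitions for $N\ge3$, nor the effect of tunneling or Zeeman splitting.

---

[1] M. Wagner, U. Merkt, and A. V. Chaplik, Phys. Rev. B **45**, 1951 (1992).

[2] B. Partoens, A. Matulis, and F. M. Peeters, *The two electron artificial molecule*, arXiv:cond-mat/9807174.

[3] M. Dineykhan and R. G. Nazmitdinov, arXiv:cond-mat/9704202 and arXiv:cond-mat/9902329.

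[4] E. Anisimovas, A. Matulis, M. B. Tavernier, and F. M. Peeters, arXiv:cond-mat/0408676.

[5] V. N. Golovach, A. Khaetskii, and D. Loss, arXiv:cond-mat/0703427.

[6] J. E. Avron, I. W. Herbst, and B. Simon, Commun. Math. Phys. **79**, 529 (1981).

[7] H. Grosse and J. Stubbe, Lett. Math. Phys. **34**, 59 (1995).

[8] B. Baumgartner and R. Seiringer, Lett. Math. Phys. **54**, 213 (2000).

[9] *Phase transition in the ground state of a particle in a double-well potential and a magnetic field*, arXiv:physics/0002030.

[10] B. Baumgartner, H. Grosse, and A. Martin, Nucl. Phys. B **254**, 528 (1985); A. K. Common, A. Martin, and J. Stubbe, Commun. Math. Phys. **134**, 509 (1990); H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, 1997).

[11] B. Helffer and C. Léna, *Eigenvalues of the Neumann magnetic Laplacian in the unit disk*, J. Math. Phys. (2025); C. Léna and M. Sundqvist, arXiv:2609.08774.

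[12] R. A. Bertlmann and A. Martin, Nucl. Phys. B **168**, 111 (1980).

[13] S. Karlin and A. Novikoff, Pacific J. Math. **13**, 1251 (1963).

[14] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[15] L. A. Caffarelli, Commun. Math. Phys. **214**, 547 (2000); **225**, 449 (2002).

[16] E. Milman, *Spectral estimates, contractions and hypercontractivity*, arXiv:1508.00606.

[17] S. Fishman, G. De Chiara, T. Calarco, and G. Morigi, arXiv:0710.1831.
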